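# Rigidity of the gradient blow-up set for the diffusive Hamilton–Jacobi equation in analytic domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the gradient blow-up (GBU) set of $u_t-\Delta u=|\nabla u|^p+h(x)$, $p>2$, with zero Dirichlet condition, in a bounded domain of $\mathbb R^n$ with real-analytic boundary. Earlier work constructed particular solutions, in symmetric planar domains, that blow up at one point. We prove a rigidity theorem that requires no symmetry. Suppose that the solution is nondecreasing in time near the boundary or, more generally, that it blows up at the standard rate $(T-t)^{-1/(p-2)}$. Then each boundary component either lies in the GBU set or meets it in a countably $(n-2)$-rectifiable set. In a simply connected planar domain, the GBU set is either finite or the whole boundary.

The result follows from a strong unique continuation property for the final trace of $u_\nu^{2-p}$. We obtain it by approximating this trace, with small *relative* error, by the analytic trace of a modified problem.

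## 1. Introduction and first results

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain and let $p>2$. This paper concerns the singular set of solutions of

$$
\begin{cases}
u_t-\Delta u=|\nabla u|^p+h(x), & x\in\Omega,\ t>0,\\
u=0, & x\in\partial\Omega,\ t>0,\\
u(x,0)=u_0(x), & x\in\Omega,
\end{cases}\tag{1.1}
$$

where $u_0\in C^1(\overline\Omega)$ is nonnegative and vanishes on $\partial\Omega$. Our standing hypothesis, which allows $h\equiv0$, is

$$
\partial\Omega\text{ is real-analytic;}\qquad 0\le h\in C^\infty(\overline\Omega)\text{ is real-analytic near }\partial\Omega. \tag{1.2}
$$

For large data the maximal existence time $T$ of the classical solution is finite. Then $u$ stays bounded and $\nabla u$ does not; see [QS, Section 40]. We assume $T<\infty$ throughout. The *gradient blow-up set*

$$
S=\Bigl\{x_0\in\overline\Omega;\ \limsup_{x\to x_0,\ t\to T}|\nabla u(x,t)|=\infty\Bigr\}
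$$

is a nonempty compact subset of $\partial\Omega$ [SZ].

The profile in the normal direction at a point of $S$ is universal [FPS]. A tangential profile was found in [PS1], for $p\le3$, a flat boundary and symmetric solutions. The blow-up rate is never slower than $(T-t)^{-1/(p-2)}$ [PS2]. This standard rate is attained by time-increasing solutions in one dimension [GH], and in convex domains when $p<3$ [AS]. All one-dimensional rates are classified in [MS].

Less is known about $S$ itself. Radial solutions in a ball blow up on the whole sphere. Li and Souplet [LS] constructed solutions with a single GBU point in disks and in locally flat symmetric domains. Esteve [E] did so in ellipses and other symmetric planar domains of nonconstant curvature. These constructions rely on reflections and on specially chosen data. They do not say whether isolated points are the rule, or whether $S$ can be an arc or a Cantor set. For the semilinear heat equation, the corresponding questions led to the finiteness theorem of Chen and Matano [CM] and to the measure estimate of Velázquez [V]. We know of no analogue for (1.1).

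We answer these questions under either of the following hypotheses:

$$
u_t\ge0\quad\text{for }\operatorname{dist}(x,\partial\Omega)\text{ and }T-t\text{ small},\tag{1.3}
$$

$$
\|\nabla u(t)\|_\infty\le C(T-t)^{-1/(p-2)}\quad\text{for }0<t<T.\tag{1.4}
$$

We begin with the planar case.

**Theorem 1.1.** *Let $n=2$ and $p>2$. Assume (1.2), and either (1.3) or (1.4). Then $S$ is the union of a finite set and of some connected components of $\partial\Omega$. In particular, if $\Omega$ is simply connected, then $S$ is finite or $S=\partial\Omega$.*

In higher dimensions the alternative takes the following form.

**Theorem 1.2.** *Let $n\ge3$ and $p>2$. Assume (1.2), and either (1.3) or (1.4). Let $\Sigma$ be a connected component of $\partial\Omega$. Then either $\Sigma\subset S$, or $S\cap\Sigma$ is covered by countably many Lipschitz graphs of dimension $n-2$.*

Thus regional blow-up is impossible for these solutions. If $S\cap\Sigma$ has positive surface measure, or merely Hausdorff dimension greater than $n-2$, then all of $\Sigma$ blows up at time $T$.

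**Remark 1.3.** The examples below use Notation 2.1. They are not needed in the proofs.

(i) Hypothesis (1.3) holds whenever $\Delta u_0+|\nabla u_0|^p+h\ge0$, for instance when $u_0=0$; see [AS].

(ii) For $h\equiv0$, solutions satisfying (1.3) exist in every domain. Take $u_0=AU_a(d)$ for $d\le2d_1$, extended smoothly inside, with $A$ large, $d_1$ small, and then $a\to0$. We have $\Delta u_0+|\nabla u_0|^p\ge1$ for $d\le 2d_1$, and $T=O(a^2)$ by the scaling argument of [E, Proposition 4.2]. Interior estimates keep $u_t$ positive on $\{d=d_1\}$ during this short time. Hence $u_t\ge0$ in $\{d<d_1\}$ by comparison.

(iii) Both alternatives occur. Radial solutions give $S=\partial\Omega$. For the other one, take $u_0=0$, and let $h$ be a bump of width $\ell$ and height $A\ell^{\beta-2}$ at distance $\ell$ from a boundary point, with $A$ large. Then $T=O(\ell^2)$ and $u=O(\ell^\beta)$. For small $\ell$, the barrier of [E, Proposition 4.2] confines $S$ near that point.

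(iv) Faster rates than (1.4) do occur [PS2, MS]. We do not know whether the alternative persists for such solutions. The local Theorem 2.3 applies to every solution, but only at those points where the rate is standard.

## 2. General results

**Notation 2.1.** Put

$$
\gamma=\frac1{p-1},\qquad \beta=1-\gamma,\qquad U(d)=\frac{\gamma^\gamma}{\beta}d^\beta,\qquad U_a(d)=U(d+a)-U(a),\qquad U_\infty=0.
$$

Then $U''+(U')^p=0$ and $p(U')^{p-1}=(1+\gamma)/d$.

Near $\partial\Omega$ we use boundary-fitted coordinates $(y,d)$. Here $d$ is the distance to the boundary and $y$ is the nearest boundary point, read in an analytic chart. We have

$$
\Delta=\partial_d^2+(\Delta d)\partial_d+A^{ij}\partial_{ij}+b^i\partial_i,\qquad |\nabla u|^2=u_d^2+A^{ij}u_iu_j,
$$

with sums over the tangential indices and with analytic coefficients. The inner normal derivative is $u_\nu$. We write $f\lesssim g$ for $f\le Cg$, and $f\approx g$ for $f\lesssim g\lesssim f$. Constants may depend on the solution.

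The GBU set is the zero set of a natural boundary function.

**Proposition 2.2.** *The limit*

$$
\varphi(y)=\lim_{t\to T}\frac{u_\nu(y,t)^{2-p}}{p-2}
$$

*exists uniformly on $\partial\Omega$, and $S=\{\varphi=0\}$.*

We call $x_0\in S$ a *standard point* if

$$
\limsup_{x\to x_0,\ t\to T}(T-t)^{1/(p-2)}|\nabla u(x,t)|<\infty.
$$

Our main result says that $\varphi$ cannot vanish to infinite order at such a point unless it vanishes nearby.

**Theorem 2.3.** *Assume (1.2). Let $x_0$ be a standard point, and center the coordinates $y$ at $x_0$. Then one of the following holds.*

1. *$\varphi\equiv0$ in a neighborhood of $x_0$.*
2. *There are an even integer $m\ge2$, a nonzero homogeneous polynomial $P\ge0$ of degree $m$, and $\varepsilon_0>0$, such that $\varphi(y)=P(y)+O(|y|^{m+\varepsilon_0})$.*

For $n=2$, the second case gives the final profile $u_\nu(y,T)\sim c|y|^{-m/(p-2)}$. The value $m=2$ corresponds to the profile of [PS1].

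The next statement reduces (1.3) to the standard rate. For $p<3$ and convex $\Omega$, the implication (1.3) $\Rightarrow$ (1.4) is due to [AS].

**Proposition 2.4.** *If $x_0\in S$ and $u_t\ge0$ near $(x_0,T)$, then $x_0$ is a standard point.*

We now describe the difficulty in Theorem 2.3. Near a GBU point, $u-U(d)$ solves a heat equation with drift $(1+\gamma)/d$. This equation is forced by a boundary layer of thickness about $(\varphi+T-t)^{1/\beta}$. Because of the fractional power, $\varphi$ cannot be expected to be smooth at its zeros. Analytic approximation with a polynomially small absolute error does not exclude flat zeros either. We need an error that is small compared with the local size of $\varphi$.

**Proposition 2.5.** *Assume (1.2) and let $x_0$ be a standard point. There are a coordinate ball $B_0$ centered at $x_0$ and constants $c_0,\delta_0\in(0,1/2)$ with the following property. Suppose that*

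$$
B(y_0,2\ell)\subset B_0,\qquad 0<\delta\le\delta_0,\qquad \varphi\le\delta\ell^2\ \text{ in }B(y_0,2\ell).
$$

*Then there is a holomorphic function $F$ on the complex ball $\{|\zeta-y_0|<4c_0\ell\}$, with $|F|\le\ell^2$, such that*

$$
|\varphi(y)-F(y)|\le\delta^{c_0}\sup_{B(y,\delta^{c_0}\ell)}|F|+\ell^2\exp(-\delta^{-c_0}),\qquad y\in B(y_0,2c_0\ell).\tag{2.1}
$$

The function $F$ is the final trace of a modified problem. In that problem, during the last instants, the layer is made to collapse at all nearby boundary points simultaneously. We prove analyticity by Angenent's parameter method [A], in the localized form of [EPS, KL]. The passage from (2.1) to finite vanishing order is in the spirit of the doubling arguments of [GL].

Section 3 describes the boundary layer and proves Propositions 2.2 and 2.4. Section 4 contains the linear theory. Proposition 2.5 and Theorem 2.3 are proved in Sections 5 and 6, and Theorems 1.1 and 1.2 in Section 7.

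## 3. Preliminary results I: the boundary layer

We use the classical maximum principles, the Harnack inequality, and the $L^q$ and Schauder estimates [L]. For $T/4\le t<T$,

$$
|u_t|\lesssim1,\qquad |\nabla u|\lesssim d^{-\gamma},\qquad u\gtrsim d.\tag{3.1}
$$

The first two bounds are from [SZ]. The third follows from comparison with the heat equation.

We also use the Liouville theorem [FPS, Theorem 1.1]. It states that a solution of $-\Delta v=|\nabla v|^p$ in a half-space, continuous up to the boundary and vanishing there, is one-dimensional. Such a solution is therefore $U_a$ for some $a\in[0,\infty]$.

The estimates of this section hold in a collar $\{0<d<d_0\}\times(t_0,T)$, which we shrink finitely many times. Set

$$
a_0(y,t)=\gamma u_\nu^{1-p},\qquad w_0=U(a_0)=\frac{u_\nu^{2-p}}{p-2},\qquad \rho=d+a_0.
$$

By (3.1), $a_0\lesssim1$. The first lemma is essentially contained in [FPS] when $h\equiv0$.

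**Lemma 3.1.** *We have*

$$
u_d\approx|\nabla u|\approx\rho^{-\gamma},\qquad |D^2u|\lesssim\rho^{\beta-2},\qquad |D^3u|\lesssim\rho^{\beta-3}.
$$

*With $\rho$ evaluated at $(x,t)$, these bounds hold throughout $(B(x,c\rho)\cap\Omega)\times(t-c^2\rho^2,t]$.*

*Proof.* Take $y_k\in\partial\Omega$, $t_k\in[T/2,T)$ and $s_k\to0$. Put $u_k=s_k^{-\beta}u(y_k+s_kx,t_k+s_k^2t)$ for $t\le0$. By (3.1) and the Liouville theorem, a subsequence converges to some $U_a$, locally uniformly and in $C^1$ away from the boundary.

If $a>0$, the convergence is in $C^1$ up to the boundary. Indeed, fix $0<a'<a$ and a boundary point $y_1$. For small $\eta$ and large $k$, the function

$$
U_{a'}(d)+\eta|y-y_1|^2-2n\eta d^2
$$

is a strict supersolution of the elliptic equation satisfied by $u_k(\cdot,t)$ in $\{|y-y_1|<1,\ 0<d<1\}$. It dominates $u_k$ on the boundary of this set. Hence $u_k\lesssim d$ locally. Viewing the nonlinearity as a drift of size $O(1/d)$, we bound $\nabla u_k$ by interior estimates. Boundary $L^q$ estimates then give the claim.

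Next, $a_0(y_k,t_k)/s_k\to a$. This is clear if $a>0$. If $a=0$, let $s_k'$ be the largest $d<s_k$ with $u(y_k,d,t_k)=U(d)/2$. Then $s_k'=o(s_k)$. The limit at scale $s_k'$ has its parameter in $(0,\infty)$, so $a_0\approx s_k'$.

Taking $s_k=\rho$, we obtain the gradient bounds when $\rho$ is below a small constant $\rho_0$. If $\rho\ge\rho_0$ and $d_0<\rho_0/2$, then $a_0\ge\rho_0/2$. The case $a=\infty$ shows that $\nabla u$ is then bounded in a cylinder of fixed size. There $C^{1,\alpha}$ estimates and $u_\nu\gtrsim1$ give $u_d\gtrsim1$ near the boundary. The higher bounds follow from Schauder estimates. ∎

The next lemma extends a bound proved in [PS1] for flat boundaries.

**Lemma 3.2.** *We have $|\nabla_yu|\lesssim1$ and $D_y^2u\ge-C$.*

*Proof.* Let $L=\partial_t-\Delta-p|\nabla u|^{p-2}\nabla u\cdot\nabla$ and $Z=t\|h\|_\infty-u$. Then $LZ\ge|\nabla u|^p\gtrsim1$. For a smooth vector field $X$ on $\partial\Omega$, acting in $y$, differentiation of (1.1) gives

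$$
|L(Xu)|\lesssim|D_y^2u|+|\nabla u|+|\nabla u|^{p-2}|\nabla_yu|^2.\tag{3.2}
$$

The right side is $O(|\nabla u|^p)$ by Lemma 3.1. Since $Xu=0$ on $\partial\Omega$, comparison with $KZ+C$ bounds $Xu$.

Let $H(e)$ be the Hessian of $u(\cdot,d,t)$, for the metric of $\partial\Omega$, evaluated on a unit vector $e$. Suppose that the minimum of $H(e)+KZ$ over $t\le T'<T$ is attained off the parabolic boundary of the collar. Take geodesic normal coordinates at that point, with $e=\partial_1$. Then

$$
f:=H(\partial_1/|\partial_1|)=(1+O(|y|^2))u_{11}+O(|y|)\cdot\nabla_yu,
$$

with smooth coefficients depending only on $y$. Moreover, $\partial_1A^{ij}=O(d)$ at $y=0$. Differentiating (1.1) twice and using the convexity of $|\xi|^p$, we find at the minimum point

$$
Lf\ge-C\bigl(d|D^3u|+(1+d|\nabla u|^{p-1})|D^2u|+|\nabla u|^p\bigr)\ge-C|\nabla u|^p.
$$

For large $K$ this contradicts $L(f+KZ)\le0$. Since $H=0$ on $\partial\Omega$, the lemma follows. ∎

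We now change the unknown so as to remove the boundary condition. Define analytic functions $g_1,g_2$ on $\partial\Omega$ by

$$
2(1+\beta)g_1=-\gamma^\gamma\Delta d,\qquad (4+2\gamma)g_2=-h.
$$

For a constant $\Lambda>0$, put $g=g_1(y)d^{1+\beta}+(g_2(y)+\Lambda)d^2$. Then

$$
g_{dd}+\frac{1+\gamma}{d}g_d+(\Delta d)U'(d)+h=(4+2\gamma)\Lambda+O(d^\beta).\tag{3.3}
$$

For $w>0$, define $a=a(w)$ by $U(a)=w$. Put $\Psi(d,w)=U_a(d)$ and $s=a/(a+d)$. We have

$$
\Psi_w=s^\gamma-1,\qquad \Psi_{dw}=-\frac{\gamma s^\gamma}{d+a},\qquad \Psi_{ww}=\frac{\gamma}{\beta}\,\frac{s^\gamma(1-s)}{w}.\tag{3.4}
$$

Thus $|\Psi_w|\approx d/(d+a)$, and $\Psi(d,\cdot)$ decreases from $U(d)$ to $0$.

**Lemma 3.3.** *If $\Lambda$ is large, the relation $u=\Psi(d,w)+g$ defines a function $w>0$ in the collar. It tends to $w_0$ as $d\to0$, and*

$$
w\approx w_0+d^2,\qquad |w_t|\lesssim1,\qquad |\nabla_yw|\lesssim\sqrt w,\qquad |\nabla w|\lesssim\frac wd\Bigl(\frac d{\sqrt w}\Bigr)^\beta.\tag{3.5}
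$$

*Proof.* Put $\omega=\min(d,a_0)^\beta$ and $\sigma=(w_0+d^2)^{1/2}$. Note that $\rho\lesssim\sigma$.

*Step 1: A one-sided bound.* Let $q=U'(\rho)+g_d$ and $z=u_d-q$, so that $z=0$ at $d=0$. Then

$$
z_d+u_d^p-q^p+(\Delta d)z=G-G_q,\tag{3.6}
$$

where $G=u_{dd}+u_d^p+(\Delta d)u_d$ and $G_q=q_d+q^p+(\Delta d)q$. By (1.1), Lemma 3.2 and (3.3),

$$
G\le C,\qquad |G|\lesssim1+|D_y^2u|+\rho^{-\beta}|\nabla_yu|^2,
$$

$$
G_q=2\Lambda\bigl(1+(1+\gamma)d/\rho\bigr)+O\bigl(1+d^{-\gamma}a_0/\rho\bigr).
$$

These constants are independent of $\Lambda$, provided $d_0$ is small in terms of $\Lambda$.

By convexity, $u_d^p-q^p\ge pq^{p-1}z$, and $pq^{p-1}=(1+\gamma)/\rho+O(1)$. We integrate (3.6) with the corresponding integrating factor, which is comparable to $\rho^{1+\gamma}$. For large $\Lambda$ this gives $z\le-2d+C\omega$. Therefore

$$
u-g-U_{a_0}(d)\le-d^2+Cd\,\omega.
$$

Since $U(d)-U_{a_0}(d)\approx\omega$, the function $f=U(d)+g-u$ satisfies $f\ge d^2$. Also $u>g$ by (3.1). Hence $w$ is well defined, and $w\ge U(d)-\Psi(d,w)=f\ge d^2$.

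*Step 2: A two-sided bound.* The function $f$ is nonnegative and semiconcave in $y$, so $|\nabla_yf|^2\lesssim f$. Also $|f_t|\lesssim1$. Thus $|\nabla_yu|\lesssim\sqrt f$, and $\sqrt f$ is Lipschitz in $(y,t)$ for the parabolic distance.

Fix $(y,t)$ and let $N=1+\sup_{d<d_0}f/\sigma^2<\infty$. In the cylinder of Lemma 3.1 centered at $(y,d,t)$, we have $|\nabla_yu|\lesssim\sqrt N\sigma$. In that cylinder $L$ has drift $O(1/\rho)$, and $Xu$ vanishes on $\partial\Omega$. Consequently

$$
|\nabla Xu|\lesssim\rho^{-1}\sup|Xu|+\rho\sup|L(Xu)|.
$$

Using first $|Xu|\lesssim1$ and $|L(Xu)|\lesssim\rho^{\beta-2}$, we get $|D_y^2u|\lesssim1/\rho$. Then (3.2) gives $|L(Xu)|\lesssim1/\rho$, and a second application gives

$$
|\nabla Xu|+|G|\lesssim\sqrt N\sigma/\rho.
$$

In (3.6), the quotient $(u_d^p-q^p)/z$ is comparable to $1/\rho$. Integration yields

$$
|z|\lesssim\sqrt N\,\sigma d/\rho+\omega,\qquad |u-g-\Psi(d,w_0)|\lesssim d\bigl(\sqrt N\,\sigma d/\rho+\omega\bigr).
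$$

In particular $f\lesssim\sqrt N\sigma^2$. Hence $N\lesssim1$.

*Step 3: Conclusion.* Let $D=\sigma d+\rho\omega$. We have shown that

$$
|z|\lesssim D/\rho,\qquad |\Psi(d,w)-\Psi(d,w_0)|\lesssim Dd/\rho.
$$

Now $D=o(\rho^\beta)$ as $d\to0$, uniformly. Moreover $d+a(w')\approx\rho$ when $|w'-w_0|\le c\rho^\beta$. By (3.4) and the monotonicity of $\Psi$, it follows that $|w-w_0|\lesssim D$. Since $\rho\omega=o(w_0)$ and $w\ge d^2$, we obtain $w\approx\sigma^2$.

Step 2 gives $|\nabla_yu|\lesssim\sigma d/\rho$. The gradient estimate for $Lu_t=0$ gives $|u_t|\lesssim d/\rho$. Dividing by $|\Psi_w|$, we get $|\nabla_yw|\lesssim\sigma$ and $|w_t|\lesssim1$. Finally,

$$
\Psi_ww_d=z+U'(\rho)-U'(d+a)=O(D/\rho).
$$

So $|w_d|\lesssim D/d\lesssim\sqrt w+w\,d^{\beta-1}$, which completes the proof of (3.5). ∎

*Proof of Proposition 2.2.* By (3.5), $w$ extends continuously to $d=0$ and $t=T$, and $\varphi(y)=w(y,0,T)$. By Lemma 3.1, $|\nabla u|\approx(d+w_0^{1/\beta})^{-\gamma}$. Hence $S=\{\varphi=0\}$. ∎

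The same formula shows that $x_0\in S$ is standard if and only if $w_0\gtrsim T-t$ near $(x_0,T)$.

We next derive the equation for $w$. Put

$$
V=w-\Lambda d^2,\qquad \mathcal L=\partial_t-\Delta-\frac{1+\gamma}d\,\partial_d.
$$

Below, $\xi$ stands for the coordinate gradient $(\nabla_yw,w_d)$, and $e_n$ is the direction of $d$.

**Lemma 3.4.** *We have $\mathcal LV=\mathcal N(y,d,w,\nabla w)$, where*

$$
\mathcal N=\frac{B(d,w)}d\,\xi_n+\mathcal N_1(y,d,w,\xi),\qquad 0\le B\le2\ \text{ for }w>0.
$$

*Let $0<\kappa\le\frac12\min(\beta,\gamma)$ and $K\ge1$, and write $\vartheta=(d/\sqrt{|w|})^\kappa$. For small $d$, the function $\mathcal N$ is holomorphic in $(y,w,\xi)$ when $y$ lies in a fixed complex neighborhood of the chart and*

$$
|\arg w|<\beta\pi/8,\qquad d^2/K<|w|<K,\qquad |\xi|<K|w|\vartheta/d.
$$

*On this set,*

$$
\begin{gathered}
|\mathcal N|+|w\,\mathcal N_w|\lesssim|w|d^{-2}\min(\vartheta,d^{\kappa/2}),\\
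|B|\vartheta\lesssim d^{\kappa/2},\qquad |\mathcal N_\xi-d^{-1}Be_n|\lesssim d^{\kappa/2-1}.
\end{gathered}\tag{3.7}
$$

*Moreover, $|B(d,w)-B(d,|w|)|\le C(p)|\arg w|$.*

*Proof.* Substitute $u=\Psi+g$ in (1.1), use $\Psi_{dd}+\Psi_d^p=0$, and divide by $\Psi_w$. This gives

$$
B=\frac{2\gamma s^\gamma(1-s)}{1-s^\gamma}-(1+\gamma)s,\qquad
\mathcal N_1=\frac{\Psi_{ww}\,\xi\cdot\xi+\mathcal R+E}{\Psi_w}+(4+2\gamma)\Lambda+2\Lambda d\,\Delta d.
$$

Here $\xi\cdot\xi=\xi_n^2+A^{ij}\xi_i\xi_j$ and, with $Z=\nabla g+\Psi_w\xi$,

$$
\mathcal R=\bigl((\Psi_de_n+Z)\cdot(\Psi_de_n+Z)\bigr)^{p/2}-\Psi_d^p-p\Psi_d^{p-1}Z_n,
$$

$$
E=\Psi_d\,\Delta d+\Delta g+h+(1+\gamma)\frac{g_d}{d+a}.
$$

For $0<s<1$ we have $\gamma(1-s)\le1-s^\gamma\le\gamma(1-s)s^{\gamma-1}$. Hence $0\le B\le2s^\gamma$.

We estimate on the larger set with $2K$ and the angle $\beta\pi/4$. There $|d+a|\approx d+|a|$, $|\Psi_w|\approx d/(d+|a|)$ and $|B|\lesssim|s|^\gamma$. We omit absolute values. Since $s\lesssim\min(1,a/d)$ and $a\approx w^{1/\beta}$,

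$$
(s^\gamma+s^\beta)\vartheta\lesssim(a/d)^{\kappa\beta/2}\vartheta\lesssim d^{\kappa/2}.\tag{3.8}
$$

It follows that $Z/\Psi_d=O(d^\beta+s^\beta\vartheta)$ is small. Thus $\mathcal R$ is holomorphic and $\mathcal R=O((d+a)^{-\beta}|Z|^2)$.

By (3.3), $E=(4+2\gamma)\Lambda+O(d^\beta+d^{-\gamma}s)$. Collecting terms, we find

$$
|\mathcal N_1|\lesssim\frac{(s^\gamma+s^\beta)|\xi|^2}{w}+d^\beta+s^\gamma+a\,d^{\beta-2}\lesssim d^{\kappa/2}\,\frac{w\vartheta}{d^2}.
$$

The last inequality uses (3.8), $d^2\lesssim w\lesssim1$ and $\kappa\le\beta/2$. The remaining assertions follow from Cauchy's estimates. ∎

*Proof of Proposition 2.4.* The function $v=-w_t$ is bounded, and it has the sign of $u_t$. By the strong maximum principle, $u_t>0$ at interior points near $x_0$, for $t$ close to $T$ and including $t=T$. Otherwise $u$ would be stationary near $x_0$.

Differentiating the equation of Lemma 3.4 in $t$, we obtain $\mathcal Pv\ge0$, where $\mathcal P=\mathcal L-\mathcal N_\xi\cdot\nabla+|\mathcal N_w|$. Fix a small $r$ and put

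$$
Z=1-r^{-2}(|y|^2+T-t)+d^{\kappa/4}-d_1^{\kappa/4}.
$$

Since $B\ge0$, (3.7) gives $\mathcal PZ\le0$ and $\mathcal P(d^{-\gamma/2})\ge0$ in $\{|y|<r,\ d<d_1,\ T-t<r^2\}$, provided $d_1$ is small.

Choose $c>0$ with $v\ge c$ on the side $d=d_1$. The maximum principle gives $v+\eta d^{-\gamma/2}\ge cZ$ for every $\eta>0$. Hence $v\gtrsim1$, and so $w_0\gtrsim T-t$, near $(x_0,T)$. ∎

## 4. Preliminary results II: linear equations with a singular drift

We work in $\{y\in\mathbb R^{n-1},\ d>0,\ -9<t<0\}$, and extend all functions by zero for $t\le-9$. Set

$$
\tau=-t,\qquad R=(d^2+\tau)^{1/2},\qquad \hat d=\min(d,1),\qquad Q_s=\{|y|<s,\ 0<d<s,\ 0<\tau<s^2\}.
$$

Let $\langle f\rangle(x,t)$ be the $L^{n+3}$ mean of $f$ on the backward parabolic cylinder of radius $\hat d/2$ at $(x,t)$. Define

$$
|f|_\kappa=\sup\hat d^{\,2-\kappa}\langle f\rangle,\qquad
\|z\|_\kappa=\sup|z|+\sup\hat d^{\,1-\kappa}|\nabla z|+|D^2z|_\kappa+|z_t|_\kappa.
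$$

Let $E_\kappa$ be the space of functions with $\|z\|_\kappa<\infty$. They are Hölder continuous up to the boundary. We write $F_z(y)=z(y,0,0)$.

**Lemma 4.1.** *There is $\alpha_0=\alpha_0(n,p)\in(0,1)$ such that, for each $\kappa\in(0,\alpha_0]$, there are $\eta,C>0$ with the following property. Let*

$$
\mathcal P=\partial_t-\sum_{i,j\le n}A^{ij}\partial_{ij}-\sum_{i\le n}b^i\partial_i-\frac bd\,\partial_d-b^0
$$

*have measurable coefficients. Assume that $1+\gamma\le b\le4$, and that the other coefficients, which may be complex, satisfy*

$$
|A^{ij}-\delta^{ij}|+\hat d\,|b^i|+\hat d^{\,2-\kappa}|b^0|\le\eta.
$$

*If $|f|_\kappa<\infty$, then $\mathcal Pz=f$ has a unique solution $z\in E_\kappa$, and $\|z\|_\kappa\le C|f|_\kappa$.*

No condition is imposed at $d=0$. We will also use this lemma after parabolic rescaling.

*Proof.* By a Neumann series, it suffices to treat $\mathcal P_0=\partial_t-\Delta-(b/d)\partial_d$, with the flat Laplacian and with real $f$ satisfying $|f|_\kappa\le1$.

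*Step 1: Reduction.* Decompose $f$ by a partition of unity adapted to cylinders of size $c\hat d$. Take the heat potential of each piece, and cut it off on a slightly larger cylinder. By the $L^{n+3}$ estimates, the sum $z^\sharp$ of these functions satisfies $\|z^\sharp\|_\kappa\lesssim1$ and $|f-\mathcal P_0z^\sharp|\lesssim\hat d^{\,\kappa-2}$ pointwise. So we may assume $|f|\le\hat d^{\,\kappa-2}$.

*Step 2: Bounded solutions.* The function $d^{-\gamma}+|x|^2+C(t+9)$ is a supersolution that blows up at $d=0$ and at infinity. Hence bounded solutions obey the maximum principle without any condition at $d=0$.

Let $\psi$ be a smooth bounded function of $d$, with bounded derivatives for $d\ge1$, equal to $d^\kappa$ for $d\le1$. Then $\mathcal P_0(C(t+10)-\psi)\gtrsim\hat d^{\,\kappa-2}$. Solving on an exhaustion of the domain, we obtain a unique bounded solution, with $|z|\lesssim1$.

*Step 3: Oscillation.* Suppose that $\mathcal P_0z=0$ and $0\le z\le1$ in $Q_1$. Replacing $z$ by $1-z$ if necessary, assume $z(0,\frac12,-\frac12)\ge\frac12$. For small $s$, the Harnack inequality gives $z\ge c(s)$ on $\{|y|\le\frac12,\ d=s,\ \tau\le\frac14\}$.

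For a large $C=C(n)$, the function $c(s)\bigl(1-4|y|^2-4\tau+C(d^2-s^2)\bigr)$ is a subsolution in $\{|y|<\frac12,\ d<s,\ \tau<\frac14\}$. Hence $z\ge c(s)/2$ in $Q_s$, for a suitable $s=s(n)$.

Combining this with Step 2 at scale $r$, we obtain for the inhomogeneous equation

$$
\operatorname{osc}_{Q_{sr}}z\le(1-c)\operatorname{osc}_{Q_r}z+Cr^\kappa,
$$

where $c$ does not depend on $\kappa$. If $s^{\alpha_0}>1-c$, it follows that $\operatorname{osc}_{Q_r}z\lesssim r^\kappa$. The same holds at every boundary point and every time. Interior estimates now give $\|z\|_\kappa\lesssim1$. ∎

From now on we fix

$$
\alpha=\tfrac12\min(\alpha_0,\beta/2,\gamma/2),\qquad \varepsilon=\alpha/4,
$$

and a value of $\eta$ that is valid for $\kappa=\varepsilon,\alpha,2\alpha$.

In the rest of this section, $\mathcal L$ is an operator as in Lemma 4.1 with the following properties:

- $b=1+\gamma$ and $b^0=0$;
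- the coefficients $A^{ij},b^i$ are smooth, with bounded derivatives;
- $|A^{ij}-\delta^{ij}|+|b^i|\le\eta/2$;
- $A^{in}=\delta^{in}$ for $d<1/2$.

We denote its inverse by $\mathcal G$.

**Lemma 4.2.** *If $\|z\|_\varepsilon\le1$ and $\mathcal Lz=0$ in $Q_1$, then in $Q_{1/4}$*

$$
z=F_z(y)+c_1(y)\tau+c_2(y)d^2+O(R^3),\qquad \|F_z\|_{C^3}+|c_1|+|c_2|\lesssim1.
$$

*Proof.* Let $\chi$ be a cutoff independent of $d$ near $d=0$. Then $|\mathcal L(\chi\,\partial_{y_i}z)|_\varepsilon\lesssim\|z\|_\varepsilon$. Applying Lemma 4.1 to difference quotients, we get $\chi\nabla_yz\in E_\varepsilon$. This controls $\nabla_yz_t$, so the same argument applies to $z_t$. By iteration, all derivatives in $(y,t)$ belong locally to $E_\varepsilon$.

The equation now reads

$$
z_{dd}+\Bigl(\frac{1+\gamma}d+b^n\Bigr)z_d=G,
$$

where $G$ involves only derivatives in $(y,t)$ and is bounded. Since $d^{1+\gamma}z_d\to0$ as $d\to0$, we obtain $z_d=O(d)$. The same holds for the $(y,t)$-derivatives of $z$, so $G$ is Lipschitz in $d$. A second integration gives the expansion. ∎

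For $0<r\le1$, put $\mu_r=\min(1,R^2/r^2)$ and $\theta_r=\mathbf 1_{\{R<r\}}$. Define

$$
N_r(z)=\sup|z|+r^2\|D^2F_z\|_\infty+\sup\mu_r^{-1}|z-F_z|.
$$

**Lemma 4.3.** *The following estimates hold uniformly in $r$.*

*(i) Let $f$ be supported in $\overline{Q_2}$, with $|f|\le\mu_rd^{\varepsilon-2}$, and let $z=\mathcal Gf$. Then $N_r(z)\lesssim1$. If $|f|\le R^2d^{\varepsilon-2}$, then also*

$$
z=F_z+c_1(y)\tau+c_2(y)d^2+O(R^{2+\varepsilon}),\qquad |c_1|+|c_2|\lesssim1.
$$

*(ii) Let $\kappa\in\{\alpha,2\alpha\}$, and let $B$ be a measurable function with values within distance $\eta/2$ of $[0,2]$. If $z\in E_\varepsilon$ and $|\mathcal Lz-(B/d)z_d|\le\mu_rd^{-2}(d/R)^\kappa$, then*

$$
|\nabla z-\theta_r\nabla F_z|\lesssim(1+N_r(z))\,\mu_rd^{-1}(d/R)^\kappa\quad\text{in }Q_1.
$$

*Proof.* (i) For dyadic $s$, let $z_s=\mathcal G(f\mathbf 1_{\{s/2\le R<s\}})$ and $\mu(s)=\min(1,s^2/r^2)$. Lemma 4.1 at scale $s$ bounds $z_s$, in the rescaled norm, by $C\mu(s)s^\varepsilon$. Since $\mathcal Lz_s=0$ for $R<s/2$, Lemma 4.2 gives

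$$
|D^2F_{z_s}|\lesssim\mu(s)s^{\varepsilon-2}\le r^{-2}s^\varepsilon,\qquad |z_s-F_{z_s}|\lesssim\mu(s)s^\varepsilon\min(1,R^2/s^2)\le s^\varepsilon\mu_r.
$$

Summation over $s$ proves the first claim. In the second case, the remainder in the expansion of $z_s$ is $O(s^\varepsilon R^2\min(1,R/s))$. These remainders sum to $O(R^{2+\varepsilon})$.

(ii) Fix a point with $R=s$, and consider the backward cylinder of radius $s/4$ around it. There $R\approx s$. Put $Z=z-F_z$ if $s<r$, and $Z=z$ otherwise. With $M=(1+N_r(z))\mu(s)$, we have

$$
|Z|\lesssim M,\qquad |\mathcal LZ-(B/d)Z_d|\lesssim Md^{-2}(d/s)^\kappa.
$$

Interior estimates give $|\nabla Z|\lesssim M/d$. Let $\chi$ be a cutoff adapted to the cylinder and independent of $d$ near $d=0$. Then $\chi Z$ satisfies the same differential inequality as $Z$. We conclude by Lemma 4.1 at scale $s$, using existence in $E_\kappa$ and uniqueness in $E_\varepsilon$. ∎

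Let $\mathcal X_r$ be the Banach space of continuous functions, $C^1$ in space on $Q_1$, with finite norm

$$
\|z\|_{(r)}=N_r(z)+\sup_{Q_1}\,\mu_r^{-1}d\,(R/d)^\alpha\,|\nabla z-\theta_r\nabla F_z|.
$$

For $f$ supported in $\overline{Q_2}$, Lemma 4.3 shows that

$$
|f|\le\mu_rd^{-2}\min\{(d/R)^\alpha,d^\varepsilon\}\quad\Longrightarrow\quad\|\mathcal Gf\|_{(r)}\lesssim1.\tag{4.1}
$$

## 5. Proof of Proposition 2.5

### 5.1. Rescaling and localization

Choose the chart so that $A^{ij}=\delta^{ij}$ at $x_0$, and let $B_0$ be a small ball centered at $x_0$. We replace $w$ by

$$
\ell^{-2}w(y_0+\ell y,\ \ell d,\ T+\ell^2t).
$$

We rescale $V,\varphi,\mathcal L,\mathcal N$ accordingly and keep their names. In (3.7), each factor $d^{\kappa/2}$ becomes $(\ell d)^{\kappa/2}$. We modify the coefficients of $\mathcal L$ outside $\{|y|,d<3\}$ so that Section 4 applies. The scale $\ell$ is as small as we wish, and all constants below are independent of $y_0,\ell,\delta$.

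Since $x_0$ is standard, Lemma 3.3 gives

$$
R^2\lesssim w\lesssim\varphi+R^2\quad\text{in }Q_2.\tag{5.1}
$$

In the situations considered below, $\varphi\lesssim1$ there.

Let $\chi$ be a smooth cutoff for $Q_2$, equal to $1$ in $Q_1$ and independent of $d$ near $d=0$. Put $f_*=\mathcal L(\chi V)$. By (3.5), and by Lemma 3.4 with $\kappa=2\alpha$,

$$
f_*=\mathcal N(y,d,w,\nabla w)\ \text{ in }Q_1,\qquad |f_*|\lesssim wd^{-2}\min\{(d/\sqrt w)^{2\alpha},d^\alpha\}.\tag{5.2}
$$

Interior estimates show that $\chi V\in E_\alpha$. Hence $\chi V=\mathcal Gf_*$.

We first record a consequence that is needed in Section 6.

**Lemma 5.1.** *At $x_0$ we have $\varphi(y)=P_2(y)+O(|y|^{2+\alpha})$, for some quadratic form $P_2\ge0$.*

*Proof.* Take $y_0=0$ and a fixed $\ell$. By (3.5), $w\lesssim(|y|+R)^2$. Split $f_*$ according to $s/2\le|y|+R<s$, with $s$ dyadic. Each piece is $O(s^2d^{\alpha-2})$, so it produces a solution of size $O(s^{2+\alpha})$.

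By Lemma 4.2, the trace of this solution has derivatives of order $k\le3$ bounded by $Cs^{2+\alpha-k}$ for $|y|\le cs$. It therefore differs from its second-order Taylor polynomial at $0$ by $O(s^\alpha|y|^2\min(1,|y|/s))$. We sum over $s$ and use $\varphi\ge0=\varphi(0)$. ∎

From now on we assume that $\varphi\le\delta$ for $|y|<2$.

### 5.2. The modified problem

Put $r_0=1/4$ and let $0<r\le r_0$. For $W\in\mathcal X_r$ define

$$
\widetilde W=W-\theta_rF_W+\Lambda d^2,\qquad \Xi=\nabla W-\theta_r\nabla F_W+2\Lambda d\,e_n.
$$

The modified problem is

$$
\mathcal LW=\mathbf 1_{Q_1}\,\mathcal N(y,d,\widetilde W,\Xi)+f_0,\qquad f_0=f_*\mathbf 1_{\{R^2\ge\delta\}\setminus Q_1}.\tag{5.3}
$$

In $Q_1\cap\{R\ge r\}$ this is the true equation. In $\{R<r\}$, the final trace is subtracted inside the nonlinearity.

We say that $W$ is *admissible* if, in $Q_1$,

$$
\operatorname{Re}\widetilde W\ge R^2/K,\quad |\widetilde W|\le KR^2,\quad |\operatorname{Im}\widetilde W|\le\eta_1\operatorname{Re}\widetilde W,\quad |\Xi|\le KR^2d^{-1}(d/R)^\alpha.\tag{5.4}
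$$

This is a convex condition. The constant $\eta_1$ is chosen so that Lemma 3.4 applies and $B(d,\widetilde W)$ lies within $\eta/2$ of $[0,2]$. The constant $K$ is fixed in Step 1 below.

We now introduce a parameter $\zeta$. Let $\chi_0(y,d,t)$ be a product of cutoffs in $y$, $d$ and $t$, equal to $1$ in $Q_{1/2}$ and vanishing outside $Q_{3/4}$. For small $\zeta\in\mathbb R^{n-1}$, put

$$
\Theta_\zeta(y,d,t)=(y+\zeta\chi_0,\,d,\,t).
$$

This diffeomorphism preserves $R$ and $Q_1$, and it is the identity on the support of $f_0$. On $\{R<r_0\}$ its first component depends only on $y$. It therefore commutes with the subtraction of $\theta_rF_W$.

Consequently, $W$ solves (5.3) if and only if $W\circ\Theta_\zeta$ solves a problem of the same form, with new data $\mathcal L_\zeta$ and $\mathcal N_\zeta$. Here

$$
\mathcal N_\zeta=\mathcal N(y+\zeta\chi_0,d,w,J_\zeta\xi),
$$

where $J_\zeta$ is the inverse transpose of the spatial Jacobian matrix of $\Theta_\zeta$.

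By (1.2), $\mathcal L_\zeta$ and $\mathcal N_\zeta$ extend holomorphically to small $\zeta\in\mathbb C^{n-1}$. Since $\partial_d\chi_0=0$ for $d<1/2$, the operator $\mathcal L_\zeta$ satisfies the hypotheses of Section 4, and $\mathcal N_\zeta$ satisfies (3.7). We write the transformed problem as

$$
\mathcal F_{\zeta,r}(W):=W-\mathcal G_\zeta\bigl(f_0+\mathbf 1_{Q_1}\mathcal N_\zeta(\widetilde W,\Xi)\bigr)=0.
$$

By (3.7), (4.1) and (5.2), the map $\mathcal F_{\zeta,r}-\mathrm{id}$ is bounded in $\mathcal X_r$ on the admissible set, uniformly in $\zeta$ and $r$. It is pointwise holomorphic in $(\zeta,W)$. By Cauchy's estimates it is then holomorphic with values in $\mathcal X_r$.

**Lemma 5.2.** *If $\ell$ is small, then at each admissible $W$ the derivative $D\mathcal F_{\zeta,r}$ is invertible on $\mathcal X_r$. The norm of its inverse is bounded independently of $\zeta,r,W$. Moreover, $\mathcal F_{\zeta,r}$ has at most one admissible zero.*

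*Proof.* The derivative is $I-\mathcal G_\zeta\mathcal A$, where

$$
\mathcal Az=\mathbf 1_{Q_1}\Bigl(\frac Bd\,z_d+b'\cdot(\nabla z-\theta_r\nabla F_z)+c'(z-\theta_rF_z)\Bigr).
$$

By (3.7),

$$
|B|(d/R)^\alpha+d|b'|\lesssim(\ell d)^{\alpha/2},\qquad |c'|\lesssim d^{-2}\min\{(d/R)^\alpha,(\ell d)^{\alpha/2}\}.
$$

Suppose that $z=z_0+z_1$, with $z_1=\lambda\mathcal G_\zeta\mathcal Az$ and $0\le\lambda\le1$. Since $|\mathcal Az|\lesssim\ell^{\alpha/2}\|z\|_{(r)}\mu_rd^{\varepsilon-2}$, Lemma 4.3(i) gives

$$
N_r(z_1)\lesssim\ell^{\alpha/2}\|z\|_{(r)}.
$$

Next,

$$
\Bigl|\mathcal L_\zeta z_1-\lambda\mathbf 1_{Q_1}\frac Bd\,\partial_dz_1\Bigr|\lesssim\bigl(\|z_0\|_{(r)}+\ell^{\alpha/2}\|z\|_{(r)}+N_r(z)\bigr)\mu_rd^{-2}(d/R)^\alpha.
$$

Lemma 4.3(ii) now gives $\|z_1\|_{(r)}\lesssim\|z_0\|_{(r)}+\ell^{\alpha/2}\|z\|_{(r)}$. For small $\ell$ we conclude that $\|z\|_{(r)}\lesssim\|z_0\|_{(r)}$. Invertibility follows by the method of continuity.

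The same estimate holds for the average of $\mathcal A$ along a segment of admissible functions. This gives uniqueness. ∎

We will use the following consequence of Cauchy's estimates and the contraction principle.

**(IF)** Suppose that the ball in $\mathcal X_r$ of center $W_1$ and radius $\varrho\le1$ is admissible, and that $\|\mathcal F_{\zeta,r}(W_1)\|_{(r)}\le c\varrho^2$. Then $\mathcal F_{\zeta,r}$ has a zero within distance $C\|\mathcal F_{\zeta,r}(W_1)\|_{(r)}$ of $W_1$. This zero is holomorphic in $\zeta$ if $W_1$ is.

Indeed, the second derivative of $\mathcal F_{\zeta,r}$ is $O(\varrho^{-2})$ on the ball of half the radius. Hence the iteration $W\mapsto W-D\mathcal F_{\zeta,r}(W_1)^{-1}\mathcal F_{\zeta,r}(W)$ converges.

### 5.3. Proof of Proposition 2.5

*Step 1: An approximate solution for $r=r_0$.* Let $W_*=\mathcal G(f_*\mathbf 1_{\{R^2\ge\delta\}})$, and let $F_*$ be its trace. On $\{R^2\ge\delta\}$ we have $w\approx R^2$. So (5.2) and Lemma 4.3 give

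$$
N_{r_0}(W_*)\lesssim1,\qquad |\Xi_*|\lesssim R^2d^{-1}(d/R)^{2\alpha}.\tag{5.5}
$$

On $\{R^2<\delta\}$ we have $|f_*|\lesssim\delta d^{\alpha-2}$. Hence $\|\chi V-W_*\|_\alpha\lesssim\delta$. Therefore $|F_*|\lesssim\delta$ and, by interpolation, $|\nabla F_*|\lesssim\delta^{1/2}$. In $Q_1$ it follows that

$$
|w-\widetilde W_*|\lesssim\delta,\qquad |\nabla w-\Xi_*|\lesssim\delta d^{\alpha-1}+\delta^{1/2}.\tag{5.6}
$$

By (5.1), $\widetilde W_*\approx R^2$ for $R^2\ge C_1\delta$, if $C_1$ is large. Lemma 4.3(i) gives

$$
\widetilde W_*=c_1(y)\tau+(c_2(y)+\Lambda)d^2+O(R^{2+\varepsilon}).
$$

We evaluate this expansion at $(d^2,\tau)=(0,C_1\delta)$ and at $(C_1\delta,0)$. For small $\delta$ we find $c_1\gtrsim1$ and $c_2+\Lambda\gtrsim1$. Thus $\widetilde W_*\approx R^2$ in all of $Q_1$. We fix $K$ so that $W_*$ satisfies (5.4) with $K/4$ in place of $K$.

We claim that

$$
\|\mathcal F_{0,r_0}(W_*)\|_{(r_0)}\lesssim\delta^{\alpha/16}.\tag{5.7}
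$$

The function in question is $\mathcal G$ applied to

$$
\mathbf 1_{Q_1}\bigl(\mathcal N(w,\nabla w)\mathbf 1_{\{R^2\ge\delta\}}-\mathcal N(\widetilde W_*,\Xi_*)\bigr).
$$

For $R\le\delta^{1/4}$, we use (5.2), (5.5), and Lemma 3.4 with $\kappa=2\alpha$. Each of the two terms is bounded by a constant times

$$
R^2d^{-2}(d/R)^\alpha d^{\alpha/2}\le\delta^{\alpha/16}R^2d^{-2}\min\{(d/R)^\alpha,d^\varepsilon\}.
$$

For $R\ge\delta^{1/4}$, the differences in (5.6) are $O(\delta^{1/4})$ times the corresponding bounds in (5.4). Then (3.7) gives the same estimate, with $\delta^{1/4}$ in place of $\delta^{\alpha/16}$. Claim (5.7) now follows from (4.1).

*Step 2: Solution for $r=r_0$.* A ball of fixed radius around $W_*$ is admissible, and $\|\mathcal F_{\zeta,r_0}(W_*)\|_{(r_0)}\lesssim\delta^{\alpha/16}+|\zeta|$. By (IF), there is a holomorphic family of zeros $W^1_\zeta$, for $|\zeta|<c$, with

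$$
\|W^1_\zeta-W_*\|_{(r_0)}\lesssim\delta^{\alpha/16}+|\zeta|.
$$

For real $\zeta$, uniqueness gives $W^1_\zeta=W^1_0\circ\Theta_\zeta$. So the trace $F^1_\zeta$ is $O(\delta^{\alpha/16})$ in $C^1(\mathbb R^{n-1})$ when $\zeta$ is real. It is also bounded and holomorphic for complex $\zeta$. The two-constants theorem gives a constant $c_*>0$ such that

$$
\|F^1_\zeta\|_{C^1}\lesssim\delta^{c_*}\qquad\text{for all complex }|\zeta|<c/2.
$$

*Step 3: Solution for small $r$.* Put $r=\delta^{c_*/8}$; we may assume $\delta<r^2$. Replacing $r_0$ by $r$ changes the pair $(\widetilde W,\Xi)$ associated with $W^1_\zeta$ by $(\theta_{r_0}-\theta_r)(F^1_\zeta,\nabla F^1_\zeta)$. Relative to the bounds in (5.4), this change is $O(\delta^{c_*}r^{-2})=O(r^6)$.

Hence the ball in $\mathcal X_r$ of center $W^1_\zeta$ and radius $cr^2$ is admissible. By (3.7) and (4.1),

$$
\|\mathcal F_{\zeta,r}(W^1_\zeta)\|_{(r)}\lesssim r^6.
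$$

Since $r^6\ll r^4$, (IF) gives a holomorphic family of zeros $W_\zeta$ of $\mathcal F_{\zeta,r}$, with $\|W_\zeta-W^1_\zeta\|_{(r)}\lesssim r^6$.

By uniqueness, $W=W_0$ is real, and $W_\zeta=W\circ\Theta_\zeta$ for real $\zeta$. Let $F=F_W$. Then $F(\zeta)=W_\zeta(0,0,0)$ for small real $\zeta$. So $F$ extends holomorphically to a complex ball of fixed radius, with $|F|\le1$. We also have $|F|+r|\nabla F|\lesssim1$ on $\mathbb R^{n-1}$.

*Step 4: Comparison with the true solution.* Put $z=\chi V-W\in E_\varepsilon$. In $Q_1$,

$$
w-\widetilde W=z+\theta_rF,\qquad \nabla w-\Xi=\nabla z+\theta_r\nabla F.
$$

The pairs $(w,\nabla w)$ and $(\widetilde W,\Xi)$ both lie in a convex real set of the form

$$
\{d^2/K'\le w\le K',\ |\xi|\le K'w^{1-\alpha/2}d^{\alpha-1}\}.
$$

Linearizing $\mathcal N$ along the segment that joins them, we obtain

$$
\mathcal Lz-\frac Bd\,z_d-b'\cdot\nabla z-c'z=\theta_r(b'\cdot\nabla F+c'F)+f_*\mathbf 1_{\{R^2<\delta\}\setminus Q_1}.
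$$

Here $0\le B\le2$ and $d|b'|+d^2|c'|\lesssim(\ell d)^{\alpha/2}$. The right side vanishes for $\tau\ge r^2$, and hence so does $z$. The last term is supported in $\{|y|\ge1\}$.

Fix $|y_1|\le1/2$, and multiply $z$ by $\exp\bigl(-\lambda(1+|y-y_1|^2/r^2)^{1/2}\bigr)$. At scale $r$, this changes the coefficients of the equation by $O(\lambda)$. For a small fixed $\lambda$, Lemma 4.1 at scale $r$ gives

$$
|z(y_1,0,0)|\lesssim r^{\alpha/2}\sup_y\,e^{-\lambda|y-y_1|/r}\bigl(|F|+r|\nabla F|\bigr)(y)+e^{-\lambda/(2r)}.
$$

Since $z(y_1,0,0)=\varphi(y_1)-F(y_1)$, we obtain

$$
|\varphi(y_1)-F(y_1)|\lesssim r^{\alpha/2}\sup_{B(y_1,\sqrt r)}\bigl(|F|+r|\nabla F|\bigr)+e^{-\lambda/\sqrt r}.
$$

It remains to remove the gradient. Let $y_1$ lie in the ball of half the radius of analyticity. The Taylor polynomial of $F$ at $y_1$ of degree $N=\lfloor r^{-1/4}\rfloor$ approximates $F$ in $C^1(B(y_1,\sqrt r))$ within $e^{-N}$. By Markov's inequality, its gradient on that ball is at most $N^2r^{-1/2}\le r^{-1}$ times its supremum. Therefore

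$$
\sup_{B(y_1,\sqrt r)}r|\nabla F|\le\sup_{B(y_1,\sqrt r)}|F|+2e^{-N}.
$$

As $r$ is a fixed power of $\delta$, returning to the original variables gives (2.1), for $c_0$ and $\delta_0$ small. ∎

## 6. Proof of Theorem 2.3

From here on we use only Proposition 2.5 and Lemma 5.1. In the setting of Proposition 2.5, put

$$
\sigma=\delta^{c_0/2},\qquad E=\ell^2e^{-1/\sigma},\qquad M(s)=\sup_{B(y_0,s)}\varphi,\qquad M^*(s)=\sup_{|\zeta-y_0|\le2s}|F(\zeta)|.
$$

The last supremum is over a complex ball.

**Lemma 6.1.** *For $2\sigma\ell\le s'\le s\le c_0\ell$ and every integer $N\ge1$,*

$$
M(s)\le2M^*(s)+E,\qquad M^*(s)\le(Cs/s')^N\bigl(M(s')+E\bigr)+\ell^2(Cs/\ell)^N.\tag{6.1}
$$

*Proof.* The first inequality is immediate from (2.1). Let $M_F(s)$ be the supremum of $|F|$ on the real ball $B(y_0,s)$. By (2.1),

$$
M_F(s)\le M(s)+\sigma^2M_F(s+\sigma^2\ell)+E.
$$

Iterating $\lfloor1/\sigma\rfloor$ times gives $M_F(s'/2)\le2M(s')+3E$.

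The Taylor polynomial of $F$ of degree $N-1$ approximates $F$ within $\ell^2(Cs/\ell)^N$ on the complex ball of radius $2s$. The same holds with $s'$ in place of $s$. By Chebyshev's growth inequality, the supremum of this polynomial on the complex ball of radius $2s$ is at most $(Cs/s')^N$ times its supremum on the real ball of radius $s'/2$. This proves the second inequality. ∎

*Proof of Theorem 2.3.* If $P_2\ne0$ in Lemma 5.1, we are done. We may therefore assume that $\varphi(y)\lesssim|y|^{2+\alpha}$. Unless another center is specified, $M(s)$ refers to $y_0=0$. Put $\kappa=c_0\alpha/8$.

*Step 1: If $M(s)\le\exp(-s^{-\kappa/4})$ for all small $s$, then $\varphi\equiv0$ near $0$.*

Fix $c_1\le c_0$ with $Cc_1\le1/e$, where $C$ is the constant in (6.1). Take $s=c_1\ell$ in (6.1), and choose $N$ of order $A/\log(\ell/s')$. We obtain the following implication at any center $y_0$, for $C'\log(\ell/s')\le A\le1/\sigma$:

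$$
M(s')\le\ell^2e^{-A}\quad\Longrightarrow\quad M(c_1\ell)\le\ell^2\exp\Bigl(-\frac A{C'\log(\ell/s')}\Bigr).\tag{6.2}
$$

Suppose that $M(r)\le\delta^2r^2$, with $r$ and $\delta$ small. Put

$$
L=\log(1/\delta),\qquad \eta=L^{-1/2},\qquad \ell=\eta r/4.
$$

Then $\varphi\le\delta\ell^2$ in $B(0,r)$. So Proposition 2.5 applies at every center with $|y_0|\le r-2\ell$.

At $y_0=0$, our assumption gives $M(2\sigma\ell)\le\ell^2\exp(-\sigma^{-\kappa/4})$. We apply (6.2) once with $s'=2\sigma\ell$. We then apply it with $s'=c_1\ell/2$ along chains of balls. Every point of $B(0,(1-\eta)r)$ is reached in $O(\sqrt L)$ steps. Since $\sigma^{-\kappa/4}=e^{cL}$,

$$
M((1-\eta)r)\le\ell^2\exp\bigl(-e^{cL-C\sqrt L}\bigr)\le\delta^4\bigl((1-\eta)r\bigr)^2.
$$

We may now repeat the argument with $\delta^2$ and $(1-\eta)r$. The successive values of $\eta$ are $(2^kL)^{-1/2}$, and these are summable. The radii therefore have a positive limit, and $\varphi$ vanishes on the limiting ball.

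*Step 2: Otherwise, $M(s)=s^{m+o(1)}$ for some finite $m$.*

For small $\ell$, apply Proposition 2.5 at $0$ with $\delta=\ell^{\alpha/2}$, so that $\sigma=\ell^{2\kappa}$. Define $\lambda>1$ by $\lambda^3=1+\kappa$. Let $\ell^{\lambda^3}\le s\le\ell^\lambda$ and $1\le q\le\ell^{-\kappa}$. Taking $s'=s$ and $N$ a large multiple of $q$ in (6.1), we obtain

$$
\max\{M(s),M^*(s)\}\ge\ell^q\quad\Longrightarrow\quad|\log M(s)-\log M^*(s)|\le Cq.\tag{6.3}
$$

Put $f(L)=-\log M(e^{-L})$ and $f^*(L)=-\log M^*(e^{-L})$. Both functions are nondecreasing. By Hadamard's three circles theorem, $f^*$ is concave.

Since the hypothesis of Step 1 fails, there are arbitrarily large $L_1$ with $f(L_1)\le q_0:=e^{\kappa L_1/4}$. Fix such an $L_1$ and put

$$
L_k=\lambda^{k-1}L_1,\qquad m_k=\frac{f(L_{k+1})-f(L_k)}{L_{k+1}-L_k}.
$$

We claim that, for all $k\ge0$,

$$
f(L_k)\le q_kL_k,\qquad m_k\le q_k,\qquad\text{where }q_{k+1}=q_k(1+C/L_k).\tag{6.4}
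$$

Note that $q_k\le2q_0$ if $L_1$ is large. The claim holds for $k=0$.

Assume it for some $k$, and take $\ell=e^{-L_{k-1}}$. Then $\ell^{-\kappa}\ge q_0^2$, so (6.3) is available with $q=Cq_k$. It gives $f^*=f+O(q_k)$ at $L_k$ and $L_{k+1}$. By concavity, the slope of $f^*$ on $[L_{k+1},L_{k+2}]$ is at most $m_k+Cq_k/L_k$. In particular $f^*(L_{k+2})\le Cq_kL_k$, and (6.3) applies at $L_{k+2}$ as well. Hence

$$
m_{k+1}\le m_k+Cq_k/L_k.
$$

This proves (6.4). Since $\sum1/L_k<\infty$, it also shows that $m_k$ converges to some finite $m$.

Thus $f(L_k)/L_k\to m$. On $[L_k,L_{k+2}]$, the function $f$ differs by $O(1)$ from a concave function. Therefore $f(L)/L\to m$ as $L\to\infty$.

*Step 3: The leading polynomial.* Given a small $s$, choose $\ell$ with $s=\ell^{\lambda^2}$. Expand $F=\sum_jF_j$ into homogeneous polynomials. By Step 2 and (6.3),

$$
M^*(s')=(s')^{m+o(1)}\qquad\text{for }s'\in\{s^{1/\lambda},\,s,\,s^\lambda\}.
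$$

Cauchy's inequality gives $|F_j|\le(s/s')^jM^*(s')$ on $\{|\zeta|\le2s\}$. We use $s'=s^{1/\lambda}$ for $j>m$, and $s'=s^\lambda$ for $j<m$. It follows that, for some $\varepsilon_0>0$,

$$
\sum_{j\ne m}|F_j|\le s^{m+\varepsilon_0}\quad\text{on }\{|\zeta|\le2s\}.
$$

Since $M^*(s)=s^{m+o(1)}$, the number $m$ must be an integer.

Decreasing $\varepsilon_0$ if necessary, (2.1) shows that $P_s:=F_m$ satisfies $|\varphi-P_s|\le2s^{m+\varepsilon_0}$ in $B(0,s)$. Comparing consecutive dyadic scales, we see that $P_s$ converges to a homogeneous polynomial $P$, and that

$$
\varphi=P+O(|y|^{m+\varepsilon_0}).
$$

We have $P\ne0$ because $M(s)=s^{m+o(1)}$. Finally $P\ge0$, since $\varphi\ge0$, and so $m$ is even. ∎

## 7. Proof of Theorems 1.1 and 1.2

Under (1.4), every point of $S$ is standard. By Proposition 2.4, the same is true under (1.3). Hence Theorem 2.3 applies at every point of $S$.

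Let $\Sigma$ be a connected component of $\partial\Omega$, and let $O$ be the interior of $S\cap\Sigma$ relative to $\Sigma$. Suppose that $O$ is neither empty nor equal to $\Sigma$. Then some coordinate ball contained in $O$ has a point $x_0\in S\setminus O$ on its boundary. The second case of Theorem 2.3 holds at $x_0$. Since $\varphi$ vanishes on the ball, the polynomial $P$ vanishes on a half-space. Thus $P=0$, a contradiction.

Therefore either $\Sigma\subset S$, or the second case of Theorem 2.3 holds at every point of $S\cap\Sigma$. We assume the latter.

*Proof of Theorem 1.1.* When $n=2$, we have $P(y)=cy^m$ with $c>0$. So every point of the compact set $S\cap\Sigma$ is isolated, and this set is finite. ∎

*Proof of Theorem 1.2.* Work in a fixed chart, and denote by $P_y$ the polynomial at $y\in S\cap\Sigma$. For integers $m,j\ge1$, let $S_{m,j}$ be the set of points $y$ such that $\deg P_y=m$ and

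$$
|\varphi(y+\xi)-P_y(\xi)|\le j|\xi|^{m+1/j}\qquad\text{for }|\xi|\le1/j.
$$

These sets cover $S\cap\Sigma$ in the chart.

Let $y_k\to y$ in $S_{m,j}$, with $s_k=|y_k-y|>0$ and $e_k=(y_k-y)/s_k\to e$. The functions $s_k^{-m}\varphi(y+s_k\xi)$ converge locally uniformly to $P_y(\xi)$. They also differ by $o(1)$ from $P_{y_k}(\xi-e_k)$. Hence $P_y(\cdot+e)$ is homogeneous of degree $m$, and so it equals its top-order part $P_y$.

The vectors $e$ with $P_y(\cdot+e)=P_y$ form a proper subspace of $\mathbb R^{n-1}$. Thus, at each point of $S_{m,j}$, some open double cone with vertex at that point misses $S_{m,j}$ near the vertex. By the standard cone criterion [Ma, Lemma 15.13 and its proof], $S_{m,j}$ is covered by countably many Lipschitz graphs of dimension $n-2$. ∎
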